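# A short proof of the nonlinear superposition principle for the logarithmic Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferriere proved that a sum of distant Gaussian solutions of the focusing logarithmic Schrödinger equation stays close to an exact solution for a time of the order of the squared distance. We replace the main part of his proof by the inequality $|F(a+b)-F(a)-F(b)|\le 4\sqrt{|a||b|}$ for $F(z)=z\ln|z|^2$, followed by Cauchy–Schwarz. The resulting estimate is also stronger: it holds at every separation, has no polynomial loss, and has a constant independent of the dimension.

## 1. Introduction

Let $d\ge1$, $\lambda>0$ and $F(z)=z\ln|z|^2$, with $F(0)=0$. We write $\|\cdot\|$ for the norm of $L^2(\mathbb R^d)$. A *solution* is a function $u\in C(\mathbb R;H^1(\mathbb R^d))$ that satisfies, in the sense of distributions,

$$
i\partial_tu+\tfrac12\Delta u+\lambda F(u)=0. \tag{1}
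$$

The only result about (1) that we use without proof is the existence theorem of Cazenave and Haraux ([6, Théorème 2.1], [5, Theorem 9.3.4]). It states that every initial datum in the energy space $W=\{f\in H^1:|f|^2\ln|f|^2\in L^1\}$ gives a unique solution in $C_b(\mathbb R;W)$, and that the $L^2$ norm of this solution is constant.

### Ferriere's theorem

Gaussian data remain Gaussian under (1), as Białynicki-Birula and Mycielski observed [2]. We rederive this in Section 3. Fix $N\ge2$ and $v\in\mathbb R^d$. For $1\le k\le N$, take $x_k\in\mathbb R^d$, $\omega_k,\theta_k\in\mathbb R$, and a complex symmetric matrix $A_k(0)$ with positive definite real part. The corresponding Gaussian solution is

$$
G_k(t,x)=e^{i(v\cdot x-|v|^2t/2)}\exp\big(\beta_k(t)-y^\top A_k(t)\,y\big),\qquad y=x-x_k-vt, \tag{2}
$$

where $\beta_k(0)=\frac d2+\omega_k+i\theta_k$. Let $G=\sum_kG_k$, and let $u$ be the solution with $u(0)=G(0)$. Let $\tau_-$ and $\tau_+$ be the infimum and supremum, over $t$ and $k$, of the eigenvalues of $\operatorname{Re}A_k(t)$. Put

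$$
L=\varepsilon^{-1}=\min_{j\ne k}|x_j-x_k|,\qquad \omega=\max_k\omega_k .
$$

**Theorem A** (Ferriere [8]). *We have $0<\tau_-\le\tau_+<\infty$. There are $C_d>0$, depending only on $d$, and $\varepsilon_0>0$, depending only on $\max_k|\omega_{k+1}-\omega_k|$, $\tau_-$, $\tau_+$ and $N$, such that for $\varepsilon<\varepsilon_0$ and all $t\ge0$,*

$$
\|u(t)-G(t)\|\le C_dN^{3/2}\,\frac{\lambda\,\tau_+}{\varepsilon^{d/2+1}\sqrt{\tau_-}}\,
\exp\Big(-\frac{\tau_-}{4\varepsilon^2}+\omega+2\lambda t\Big). \tag{3}
$$

Two misprints of [8] are corrected here; see the remark at the end.

### The known proof

The proof in [8] has two parts. An $L^2$ energy estimate, based on an inequality from [6], reduces the theorem to a bound on $\|F(G)-\sum_kF(G_k)\|$. That bound, [8, Lemma 3.2], takes most of the work and passes through eight auxiliary statements. The amplitudes are normalized so that an almost-Lipschitz estimate for $F$ on the unit disc applies. Space is then cut into the Voronoi cells of the centres. Finally, three weighted Gaussian tail integrals are estimated on each cell, under several smallness conditions on $\varepsilon$.

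I know of no simpler proof, and later work builds on this one. The theorem is surveyed in [3], and its method is used to construct multi-solitons in [9]. Carles and Dong [4] quote Ferriere's lemma to superpose coherent states, and Curely and Hari [7] follow their strategy. Bensaid [1] adapts the argument to non-explicit solitons, using a pointwise lower bound on their profiles.

### What is new

We keep the energy estimate and replace the second part entirely. We bound the square of the interaction term pointwise by the products $|G_j||G_k|$. This bound is homogeneous and symmetric and contains no logarithm. So there is no need to normalize, to decide which Gaussian dominates where, or to estimate a tail. We obtain the following.

**Theorem B.** *We have $0<\tau_-\le\tau_+<\infty$. Let $m=\max_k\|G_k(0)\|$. For every choice of the centres and all $t\ge0$,*

$$
\|u(t)-G(t)\|\le\sqrt2\,N^{3/2}\,m\,e^{-\tau_-L^2/4}\,\big(e^{2\lambda t}-1\big). \tag{4}
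$$

*In particular, Theorem A holds with $C_d=\sqrt2\,(\pi e^2/2)^{d/4}$ and $\varepsilon_0=\min(\tau_-^{1/2},\tau_-^{3/2})$.*

On the way we prove a superposition estimate for arbitrary solutions (Proposition 2). Section 2 contains the whole superposition argument. Section 3 supplies the background on a single Gaussian, which [8] quotes from [2], and deduces (3) from (4).

## 2. The superposition estimate

**Lemma 1.** *For all $a,b\in\mathbb C$,*

$$
\big|\operatorname{Im}\big[(F(a)-F(b))\,\overline{(a-b)}\,\big]\big|\le2|a-b|^2, \tag{5}
$$

$$
|F(a+b)-F(a)-F(b)|\le4\sqrt{|a||b|}. \tag{6}
$$

Inequality (5) is due to Cazenave and Haraux [6]. For positive $a,b$, inequality (6) is, up to the constant, a familiar bound on the binary entropy; see [11]. With $C(|a|+|b|)$ on the right, it is the quasi-additivity estimate used by Kalton and Peck [10].

*Proof.* Both inequalities are symmetric in $a,b$ and trivial if $ab=0$. So assume $0<|b|\le|a|$. We use only $\ln s\le s-1$.

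For (5), write

$$
F(a)-F(b)=(a-b)\ln|a|^2+2b\ln|a/b|.
$$

The first term is a real multiple of $a-b$ and contributes nothing. The second has modulus at most $2(|a|-|b|)\le2|a-b|$.

For (6), put $z=b/a$ and $r=|z|\le1$. The terms containing $\ln|a|^2$ cancel, so

$$
F(a+b)-F(a)-F(b)=a\,\big(F(1+z)-F(z)\big).
$$

The number $s=|1+z|$ satisfies $s\le2$ and $|s-1|\le r$. Hence

$$
|F(1+z)|=2s|\ln s|\le2\max(s,1)\,|s-1|\le4r,
\qquad
|F(z)|=4r\ln\frac1{\sqrt r}\le4\sqrt r-4r .
$$

Adding these gives the bound $4|a|\sqrt r=4\sqrt{|a||b|}$. ∎

**Proposition 2.** *Let $u,u_1,\dots,u_N$ be any solutions of (1) with $u(0)=\sum_ku_k(0)$. Then for $t\ge0$,*

$$
\Big\|u(t)-\sum_ku_k(t)\Big\|\le4\lambda\sqrt N\int_0^te^{2\lambda(t-s)}
\Big(\sum_{j<k}\int_{\mathbb R^d}|u_j(s)|\,|u_k(s)|\,dx\Big)^{1/2}ds. \tag{7}
$$

*Proof.* Put $U_k=u_1+\dots+u_k$, $U=U_N$ and $R=F(U)-\sum_kF(u_k)$. By telescoping,

$$
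R=\sum_{k=2}^N\big[F(U_{k-1}+u_k)-F(U_{k-1})-F(u_k)\big].
$$

So (6) and Cauchy–Schwarz give the pointwise bound

$$
|R|^2\le16N\sum_{k=2}^N|U_{k-1}||u_k|\le16N\sum_{j<k}|u_j||u_k|. \tag{8}
$$

The rest is the energy estimate of [6, 8]. The difference $w=u-U$ satisfies $w(0)=0$ and

$$
\partial_tw=\tfrac i2\Delta w+i\lambda\big(F(u)-F(U)+R\big).
$$

We use a cutoff $\chi\in C_c^\infty(\mathbb R^d;[0,1])$, only to justify the computation. Since $|F(z)|\le C_\delta(1+|z|^{1+\delta})$ for every $\delta>0$, Sobolev embedding gives $\partial_t(\chi w)\in L^\infty_{\rm loc}(\mathbb R;H^{-1})$. We may therefore pair the equation with $\chi^2w$. By (5), for almost every $t$,

$$
\begin{aligned}
\frac12\frac d{dt}\|\chi w\|^2
&=\operatorname{Im}\int\chi\bar w\,\nabla\chi\cdot\nabla w-\lambda\operatorname{Im}\int\chi^2\big(F(u)-F(U)+R\big)\bar w\\
&\le2\lambda\|\chi w\|^2+\big(\lambda\|R\|+\|\nabla\chi\|_{L^\infty}\|\nabla w\|\big)\|\chi w\|.
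\end{aligned}
$$

Apply Gronwall's lemma. Then take $\chi=\chi_0(\cdot/n)$, with $\chi_0=1$ near the origin, and let $n\to\infty$. This gives

$$
\|w(t)\|\le\lambda\int_0^te^{2\lambda(t-s)}\|R(s)\|\,ds,
$$

and (7) follows from (8). ∎

It remains to bound the overlap of two Gaussians. This is a classical quantity, the Bhattacharyya coefficient of two normal laws, but we do not need to compute it.

**Lemma 3.** *For $j=1,2$, let $f_j(x)=a_je^{-q_j(x-c_j)}$, where $a_j>0$, $c_j\in\mathbb R^d$, and $q_j$ is a real quadratic form. Suppose that $\tau>0$ and $q_j(y)\ge\tau|y|^2$ for all $y$. Then*

$$
\int f_1f_2\le e^{-\tau|c_1-c_2|^2/2}\,\|f_1\|\,\|f_2\|.
$$

*Proof.* Let $q_1(x-c_1)+q_2(x-c_2)$ attain its minimum $\mu$ at $x=p$. Then

$$
\mu\ge\tau\big(|p-c_1|^2+|p-c_2|^2\big)\ge\tfrac12\tau|c_1-c_2|^2 .
$$

The value of this quadratic polynomial at $p+y$ is $\mu+q_1(y)+q_2(y)$. Thus

$$
(f_1f_2)(p+y)=e^{-\mu}f_1(c_1+y)\,f_2(c_2+y).
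$$

Integrate in $y$ and apply Cauchy–Schwarz. ∎

**Proof of (4).** Apply Lemma 3 to $|G_j(s)|$ and $|G_k(s)|$ with $\tau=\tau_-$, which is positive by Lemma 4 below. Their centres differ by $x_j-x_k$, and their norms are at most $m$ by conservation of mass. Hence

$$
\sum_{j<k}\int|G_j(s)||G_k(s)|\le\tfrac12N^2m^2e^{-\tau_-L^2/2}.
$$

Insert this in (7) and use $\lambda\int_0^te^{2\lambda(t-s)}ds=\frac12(e^{2\lambda t}-1)$. ∎

The same proof allows different velocities $v_k$. In that case $L$ is the least distance between two centres during $[0,t]$.

## 3. A single Gaussian, and the constants in Theorem A

Let $A=P+iQ$, with $P,Q$ real symmetric and $P>0$. Substitution shows that $\exp(\beta(t)-x^\top A(t)x)$ satisfies (1) exactly when

$$
\dot P=2(PQ+QP),\qquad \dot Q=2(Q^2-P^2+\lambda P),\qquad
\dot\beta=-i\operatorname{tr}A+2i\lambda\operatorname{Re}\beta. \tag{9}
$$

The equation for $\beta$ is affine over $\mathbb R$, so $\beta$ exists as long as $A$ does. A translation and a Galilean transformation then give (2).

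**Lemma 4.** *The solution $(P,Q)$ of (9) is global and stays in a compact subset of $\{P>0\}$. Consequently $0<\tau_-\le\tau_+<\infty$. Moreover, $\tau_-\le\lambda$.*

The first assertion goes back to [2]. The last serves only to reproduce the factor $\lambda$ in (3).

*Proof.* As long as $P>0$, put $S=P^{-1}$, so that $\dot S=-2(QS+SQ)$. Then

$$
\frac d{dt}\operatorname{tr}P=4\operatorname{tr}(PQ),\qquad \frac d{dt}\ln\det P=4\operatorname{tr}Q,
$$

$$
\frac d{dt}\operatorname{tr}(QSQ)=\operatorname{tr}\big[(\dot Q-2Q^2)(QS+SQ)\big]=4\lambda\operatorname{tr}Q-4\operatorname{tr}(PQ).
$$

If $p_1,\dots,p_d$ are the eigenvalues of $P$, it follows that

$$
\operatorname{tr}(QSQ)+\sum_{i=1}^d(p_i-\lambda\ln p_i)
$$

is constant. The first term is nonnegative. The function $p-\lambda\ln p$ is bounded below and tends to $+\infty$ as $p\to0$ or $p\to\infty$. Hence the $p_i$ stay in a compact subset of $(0,\infty)$, and $\operatorname{tr}Q^2\le(\max_ip_i)\operatorname{tr}(QSQ)$ stays bounded. This proves compactness, and therefore global existence.

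Finally, for $A=A_1$,

$$
\frac d{dt}\operatorname{tr}(QS)=2\big(\lambda d-\operatorname{tr}P-\operatorname{tr}(QSQ)\big)\le2d\,(\lambda-\tau_-).
$$

Since $\operatorname{tr}(QS)$ is bounded for all time, $\lambda\ge\tau_-$. ∎

**End of the proof of Theorems A and B.** It remains to deduce (3) from (4). Since $|G_k(0,x)|\le e^{\omega+d/2-\tau_-|x-x_k|^2}$, we have

$$
m\le(\pi e^2/2)^{d/4}\,e^{\omega}\,\tau_-^{-d/4}.
$$

Let $\varepsilon<\min(\tau_-^{1/2},\tau_-^{3/2})$. Using $\tau_-\le\lambda$ and $\tau_-\le\tau_+$, we get

$$
\tau_-^{-d/4}\le\varepsilon^{-d/2}\cdot\frac{\tau_-^{3/2}}{\varepsilon}
\le\frac{\lambda\,\tau_+}{\varepsilon^{d/2+1}\sqrt{\tau_-}}.
$$

Substituting these two bounds in (4) gives (3), with the stated $C_d$. ∎

**Remark (the statement in [8]).** The case $N=1$, allowed in [8], is trivial because $u=G$. The two misprints are as follows.

1. The Galilean phase is printed in [8] with the opposite sign. The sign in (2) is the one for which $G_k$ solves (1), as the proof in [8] requires.

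2. The separation is printed as $\min_k|x_{k+1}-x_k|$, whereas Lemma 3.2 of [8] and the proof of the theorem use the minimum over all pairs. All pairs are needed. Take $N=3$, $A_k=\lambda I$, $v=0$, $\omega_k=\theta_k=0$ and $x_1=x_3$, so that each $G_k$ is stationary. The solution with datum $2G_1$ is $2e^{2i\lambda t\ln2}G_1$. At $t=\pi/(2\lambda\ln2)$, estimate (4) for two Gaussians shows that $\|u(t)-G(t)\|\to4\|G_1\|$ as $|x_2-x_1|\to\infty$. With consecutive distances only, the right side of (3) would tend to $0$.
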